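\documentclass[12pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[authoryear]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Traffic lights for PD validation\\ that are exact up to one default}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Critical values for validating probabilities of default (PDs) in the Vasicek
one-factor model are often approximated by granularity adjustment or moment
matching. These approximations do not guarantee the level of the test. We show
that the normal probability of a signed root statistic always lies between two
adjacent values of the distribution function of the number of defaults. This
confines every critical value to two consecutive integers, whatever the
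portfolio size, PD, asset correlation and confidence level. Such a result was
known for independent defaults. We also obtain a closed-form bound, with best
possible coefficient, for the granularity effect in portfolios of any size.
\end{abstract}

The purpose of this note is to provide a test of probability of default (PD)
forecasts that allows for correlation, fits into a spreadsheet, and has a
proven error bound. \citet{Tasche03} proposed to judge the forecast for a
homogeneous portfolio by comparing the observed number of defaults with
quantiles from the one-factor model of Basel~II. Exact quantiles require
numerical integration, so he replaced them either by the granularity adjustment
of \citet{Gordy03} and \citet{MartinWilde02} or by the quantiles of a Beta
distribution with matching moments.

Later proposals include saddlepoint approximations \citep{Huang07}, granularity
adjustments of higher order \citep{Guertler08}, asymptotic calibration tests
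\citep{Bloechlinger12}, and Cornish--Fisher and interpolation formulas for
finite portfolios \citep{Burgt26}. They are justified asymptotically or by
numerical comparison. Rigorous rates of convergence to the infinite portfolio
are available \citep{Gordy03,DoleraFavaro18}, with constants that depend on the
model. For independent defaults much more is known. Building on
\citet{AlfersDinges84}, \citet{ZubkovSerov13} proved inequalities that confine
every binomial quantile to two consecutive integers. Similar inequalities hold
for some other exponential families \citep[cf.][]{Harremoes14}.

We prove that the same precision can be attained for every asset correlation.
To our knowledge, this is the first approximation to the quantiles of the
finite Vasicek portfolio whose error, counted in defaults, is shown to be
bounded uniformly in all parameters. The bound is one default.

Section~\ref{sec:colors} recalls the traffic lights, and
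Section~\ref{sec:model} introduces the model and the statistic. The main
inequalities and the resulting critical values are given in
Section~\ref{sec:main}, and the proof follows in Section~\ref{sec:proof}.
Section~\ref{sec:gran} draws consequences for the granularity adjustment.
Section~\ref{sec:num} closes the note with an example.

\section{Assigning the colors}
\label{sec:colors}

Let $D_n$ be the number of defaults among $n$ loans, with distribution
determined by the PD forecast. For $0<\alpha<1$, the \emph{quantile} and the
\emph{exact critical value} are
\begin{subequations}
\begin{align}
 q(\alpha,D_n)&=\min\{k:\Prob[D_n\le k]\ge\alpha\},\\
 c(\alpha)&=\min\{k:\Prob[D_n\ge k]\le1-\alpha\}=q(\alpha,D_n)+1,
\end{align}
\end{subequations}
where $k$ runs through the integers. The procedure of \citet{Tasche03} uses two
levels $\alpha_{\mathrm{low}}<\alpha_{\mathrm{high}}$, such as 95\% and 99.9\%.
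The light is \emph{green} below $c(\alpha_{\mathrm{low}})$, \emph{red} from
$c(\alpha_{\mathrm{high}})$ on, and \emph{yellow} in between.

A substitute for $c(\alpha)$ that is too small raises too many false alarms,
and one that is too large wastes power. We shall construct a substitute that
always equals $c(\alpha)$ or $c(\alpha)+1$.

\section{Specifying the model and the statistic}
\label{sec:model}

Write $\Phi$ and $\phi$ for the standard normal distribution function and
density. Let $0<p<1$ be the PD forecast and $0\le\rho<1$ the asset correlation.
With independent standard normal variables $X,\xi_1,\ldots,\xi_n$, the Vasicek
model is
\begin{equation}\label{eq:D}
 D_n=\sum_{i=1}^n\mathbf 1_{\{\xi_i+\sigma X\le\mu\}},\qquad
 \mu=\frac{\Phi^{-1}(p)}{\sqrt{1-\rho}},\qquad
 \sigma=\sqrt{\frac{\rho}{1-\rho}}.
\end{equation}
For real $\kappa\in[0,n]$, and with $0\log0=0$, define
\begin{subequations}
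\begin{align}
 I_\kappa(y)&=\kappa\log\frac{\kappa}{n\,\Phi(y)}
   +(n-\kappa)\log\frac{n-\kappa}{n\,\Phi(-y)},\label{eq:I}\\
 z(\kappa)&=\sgn\bigl(\kappa-n\,\Phi(\mu)\bigr)\,
   \sqrt{\min_{x\in\mathbb R}\bigl\{x^2+2\,I_\kappa(\mu+\sigma x)\bigr\}}.
   \label{eq:z}
\end{align}
\end{subequations}
We call $z$ the \emph{signed root}. In \eqref{eq:z}, the term $x^2$ measures
how unusual the state of the economy is, and $2I_\kappa$ measures how unusual
$\kappa$ defaults are in that state. \citet{GlassermanLi05} use a minimization
of this kind to shift the systematic factor in importance sampling. For
$\rho=0$, $z$ is the statistic of \citet{ZubkovSerov13}.

Put
\[
 h(y)=\frac{\phi(y)}{\Phi(-y)},\qquad s(y)=\frac{\Phi(y)\,\Phi(-y)}{\phi(y)}.
\]
We shall use the inequalities of \citet{Sampford53} for the normal hazard rate,
\begin{equation}\label{eq:sampford}
 0<h'(y)<1\quad\text{and}\quad h''(y)>0\qquad\text{for all }y\in\mathbb R.
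\end{equation}
Since
\begin{equation}\label{eq:Iprime}
 I_\kappa'(y)=(n-\kappa)\,h(y)-\kappa\,h(-y)=\frac{n\,\Phi(y)-\kappa}{s(y)},
\end{equation}
the function $I_\kappa$ is convex, and the minimizer in \eqref{eq:z} is unique.
The graph of $z$ can even be traced without any minimization.

\begin{lemma}\label{lem:curve}
The function $z$ is continuous and strictly increasing on $[0,n]$. For
$\rho>0$ let
\begin{subequations}
\begin{equation}\label{eq:K}
 K(x)=n\,\Phi(\mu+\sigma x)+\frac{x}{\sigma}\,s(\mu+\sigma x).
\end{equation}
Then $x$ is the minimizer in \eqref{eq:z} if and only if $K(x)=\kappa$.
Whenever $0\le K(x)\le n$, we have
\begin{equation}\label{eq:zK}
 z(K(x))=\sgn(x)\,\sqrt{x^2+2\,I_{K(x)}(\mu+\sigma x)}.
\end{equation}
\end{subequations}
\end{lemma}

\begin{proof}
The minimizer $x=x(\kappa)$ is characterized by
$x+\sigma I_\kappa'(\mu+\sigma x)=0$. The $x$-derivative of the left-hand side
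is at least one, so $x(\kappa)$ is smooth in $\kappa$. For $\rho>0$,
\eqref{eq:Iprime} turns the equation into $K(x)=\kappa$. Hence $x$,
$\kappa-n\Phi(\mu+\sigma x)$ and $\kappa-n\Phi(\mu)$ have the same sign, and
\eqref{eq:zK} follows. For $\rho=0$ the last two quantities coincide. In both
cases, for $0<\kappa<n$,
\[
 \frac{d}{d\kappa}\,z(\kappa)^2
 =2\log\frac{\kappa\,\bigl(1-\Phi(\mu+\sigma x)\bigr)}
            {(n-\kappa)\,\Phi(\mu+\sigma x)}
\]
has the sign of $\kappa-n\Phi(\mu)$. As $z^2$ is continuous on $[0,n]$ and
vanishes at $n\Phi(\mu)$, the first assertion follows.
\end{proof}

\section{The signed root approach}
\label{sec:main}

\begin{theorem}\label{thm:main}
For all $n\ge1$, $0<p<1$, $0\le\rho<1$ and $k=0,\ldots,n$,
\begin{equation}\label{eq:main}
 \Prob[D_n<k]\;<\;\Phi(z(k))\;<\;\Prob[D_n\le k].
\end{equation}
\end{theorem}

In particular, the exact $p$-value of $d\ge1$ observed defaults satisfies
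\begin{equation}\label{eq:pvalue}
 \Phi(-z(d))<\Prob[D_n\ge d]<\Phi(-z(d-1)).
\end{equation}
To obtain critical values, let $\kappa_\alpha\in[0,n]$ be the solution of
\begin{equation}\label{eq:kappa}
 z(\kappa_\alpha)=\Phi^{-1}(\alpha).
\end{equation}
Put $\kappa_\alpha=0$ if $\Phi^{-1}(\alpha)<z(0)$, and $\kappa_\alpha=n$ if
$\Phi^{-1}(\alpha)>z(n)$. By Lemma~\ref{lem:curve}, finding $\kappa_\alpha$
means solving one monotone equation in one unknown, built from $\Phi$ and
elementary functions.

\begin{corollary}\label{cor:quantile}
For all $n\ge1$, $0<p<1$, $0\le\rho<1$ and $0<\alpha<1$,
\begin{equation}\label{eq:quantile}
 \lfloor\kappa_\alpha\rfloor\le q(\alpha,D_n)\le\lceil\kappa_\alpha\rceil.
\end{equation}
Thus $|q(\alpha,D_n)-\kappa_\alpha|<1$. The constant $1$ cannot be lowered on
either side, even if $n$ and $\rho$ are fixed.
\end{corollary}

\begin{proof}
If $k=\lceil\kappa_\alpha\rceil<n$, then $\Phi(z(k))\ge\alpha$, and
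\eqref{eq:main} gives $\Prob[D_n\le k]>\alpha$. If
$k=\lfloor\kappa_\alpha\rfloor>0$, then $\Phi(z(k))\le\alpha$, and
\eqref{eq:main} gives $\Prob[D_n<k]<\alpha$. The remaining cases of
\eqref{eq:quantile} are trivial.

For the last assertion, fix an integer $1\le k\le n$ and $\kappa\in(k-1,k)$,
and let $\mu\to-\infty$. If $k$ given loans default, the average of their
$\xi_i+\sigma X$ is at most $\mu$. Therefore
\[
 \Prob[D_n\ge k]\le\binom nk\,\Phi\Bigl(\frac{\mu}{\sqrt{\sigma^2+1/k}}\Bigr).
\]
On the other hand, $2I_\kappa(y)\sim\kappa y^2$ as $y\to-\infty$. Inserting
$x=-\kappa\sigma\mu/(1+\kappa\sigma^2)$ in \eqref{eq:z} gives
$z(\kappa)^2\le(1+o(1))\,\mu^2/(\sigma^2+1/\kappa)$. Choose
$\alpha=\Phi(z(\kappa))$. Since $\kappa<k$, eventually
$\Prob[D_n\ge k]<1-\alpha$. Then $q(\alpha,D_n)=k-1$, although
$\kappa_\alpha=\kappa$ may be arbitrarily close to $k$. Replacing $(p,\alpha)$
by $(1-p,1-\alpha)$ gives the quantile $n-k+1$ and the solution $n-\kappa$ of
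\eqref{eq:kappa}, which settles the other side.
\end{proof}

We therefore propose the critical values
\begin{equation}\label{eq:crit}
 \hat c(\alpha)=\lceil\kappa_\alpha\rceil+1\in\{c(\alpha),\,c(\alpha)+1\}.
\end{equation}
Equivalently, with $d\ge1$ observed defaults, the light is red if
$\Phi(z(d-1))\ge\alpha_{\mathrm{high}}$, green if
$\Phi(z(d-1))<\alpha_{\mathrm{low}}$, and yellow otherwise. For $d=0$ it is
green. Because $D_n$ in \eqref{eq:D} increases with $p$, the probability of
reaching $\hat c(\alpha)$ is at most $1-\alpha$ whenever the true PD does not
exceed the forecast. At each level, the decision agrees with the exact one for
all values of $d$ except possibly $d=\lceil\kappa_\alpha\rceil$.

\section{Proving the inequalities}
\label{sec:proof}

As in \citet{ZubkovSerov13}, we regard both sides of the inequality as
functions of the PD and show that the ratio of their derivatives is monotone.
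For independent defaults this ratio is explicit. With correlation it contains
an integral over the systematic factor. Lemma~\ref{lem:mean} below controls the
growth of that integral, and Lemma~\ref{lem:B} controls the rest of the ratio.

We write $\tilde f(y)=f(-y)$ for any function $f$, and set
\begin{equation}\label{eq:eta}
 \eta(y)=\frac{h'(y)}{h(y)}=h(y)-y,\qquad
 V=-\eta'=1-h\eta,\qquad
 \varepsilon=V+\frac{\eta^2}{4}.
\end{equation}
By \eqref{eq:sampford}, $\eta$ is positive, decreasing and convex. So $h$ is
log-concave, and $V$ and $\varepsilon$ are positive and decreasing. From
$h''=h(\eta^2-V)$ we get $V<\eta^2$. Note also that
$h+\tilde h=\eta+\tilde\eta$.

We need one further inequality, valid on the whole real line:
\begin{equation}\label{eq:mills}
 h\eta+\tilde h\tilde\eta+\tfrac12\,\eta\tilde\eta+\tfrac14\,\eta^2\ge1.
\end{equation}
The sum of the first three terms is even and $\eta$ decreases, so we may assume
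$y\ge0$. Then $\eta\le\tilde\eta$ and $\eta\le\eta(0)=\sqrt{2/\pi}<0.8$. Since
$1-h\eta<\eta^2$, it suffices to show
$\tilde h\tilde\eta+\eta\tilde\eta/2\ge3\eta^2/4$. For $y\le1$ this follows
from $\tilde h\ge\phi(1)>0.24>\eta/4$. For $y\ge1$ it follows from
$\tilde\eta\ge\eta(-1)=1+h(-1)>1.24>3\eta/2$.

For the next two lemmas, fix an integer $1\le k\le n-1$ and write
\begin{equation}\label{eq:AB}
 I=I_k,\qquad y_0=\Phi^{-1}(k/n),\qquad A=I'',\qquad B=\frac{(I')^2}{2I}.
\end{equation}
By \eqref{eq:Iprime},
\begin{equation}\label{eq:A}
 I'=(n-k)\,h-k\,\tilde h,\qquad A=(n-k)\,h\eta+k\,\tilde h\tilde\eta>0.
\end{equation}
The analytic function $I$ has a double zero at $y_0$ and is positive elsewhere.
With $B(y_0)=A(y_0)$, the function $B$ is therefore smooth and positive on
$\mathbb R$.

\begin{lemma}\label{lem:B}
On the whole real line, $B'/B\le\eta\,\min\{1,\,B/\varepsilon\}$.
\end{lemma}

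\begin{proof}
By continuity we may assume $y\ne y_0$. We first show $B'\le\eta B$.
Differentiation gives
\[
 B'-\eta B=\frac{I'\,N}{2I^2},\qquad\text{where}\quad
 N=2II''-(I')^2-\eta II',
\]
and
\[
 h\cdot(N/h)'=N'-\eta N=I\cdot L[I'],\qquad\text{where}\quad
 L[f]=2f''-3\eta f'+(\eta^2-\eta')f.
\]
From $h'=\eta h$ we obtain $L[h]=\eta'h<0$. Since $\tilde h$ is positive,
decreasing and convex, $L[\tilde h]>0$. Hence
\begin{equation}\label{eq:L}
 L[I']<0.
\end{equation}
So $N/h$ decreases, and it vanishes at $y_0$. Thus $N$ and $I'$ have opposite
signs, which proves $B'\le\eta B$.

It remains to show $\varepsilon B'\le\eta B^2$ at points where $B<\varepsilon$.
By \eqref{eq:A}, the bounds $k\ge1$ and $n-k\ge1$, and \eqref{eq:mills},
\begin{equation}\label{eq:key}
\begin{split}
 A-\tfrac12\,\eta I'
 &=\tfrac12\,(n-k)\,h\eta+k\,\tilde h\,\bigl(\tilde\eta+\tfrac12\,\eta\bigr)\\
 &\ge\tfrac12\,\eta\,(\eta+\tilde\eta)+\tilde h\tilde\eta
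 \;\ge\;1-h\eta+\tfrac14\,\eta^2\;=\;\varepsilon.
\end{split}
\end{equation}
If $y>y_0$, then $I'\ge0$ on $[y_0,y]$. As $\varepsilon$ decreases,
\eqref{eq:key} yields
\begin{equation}\label{eq:right}
 A(x)\ge\varepsilon(y)\qquad\text{for }y_0\le x\le y.
\end{equation}
Consequently $I'(y)^2=2\int_{y_0}^yA(x)I'(x)\,dx\ge2\varepsilon(y)I(y)$, that
is, $B(y)\ge\varepsilon(y)$. A point with $B<\varepsilon$ thus lies to the left
of $y_0$, where $I'<0$. There the identity $B'=2B(A-B)/I'$ and \eqref{eq:key}
give
\[
 \frac{\varepsilon B'}{B^2}
 =\frac{2\,(\varepsilon-A\,\varepsilon/B)}{|I'|}
 \le\frac{2\,(\varepsilon-A)}{|I'|}\le\eta.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:mean}
For $\lambda>0$ and $a\in\mathbb R$ let
\begin{align*}
 W(y,a)&=I(y)-I(a)-I'(a)\,(y-a)+\tfrac12\,\lambda\,(y-a)^2,\\
 J(a)&=\int_{-\infty}^\infty e^{-W(y,a)}\,h(y)\,dy.
\end{align*}
Then, with all functions evaluated at $a$,
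\begin{equation}\label{eq:J}
 \frac{J'}{J}\ge\frac{\eta}{2}\,\frac{A+\lambda}{A+\lambda+\varepsilon}
 >\frac{\eta}{2}\,\frac{\lambda}{\lambda+\varepsilon}.
\end{equation}
\end{lemma}

\begin{proof}
In this proof, $A$, $\eta$, $V$ and $\varepsilon$ without an argument denote
the values at $a$. We have $\partial W/\partial a=-(A+\lambda)(y-a)$. The
bounds $W\ge\lambda(y-a)^2/2$ and $h(y)\le1+|y|$ justify differentiation under
the integral. Hence
\begin{equation}\label{eq:Jmean}
 J'(a)/J(a)=(A+\lambda)\,\E[Y],
\end{equation}
where $Y$ has a density proportional to $e^{-U(v)}$ with
$U(v)=W(a+v,a)-\log h(a+v)$.

We compare $Y$ with the logarithm of a Gamma variable. Put
$g(v)=(e^{\eta v}-1)/\eta$, so that $g(v)\ge v$ for all real $v$. Log-concavity
of $h$, convexity of $h$ and convexity of $\eta$ give, in this order,
\begin{align*}
 h(a+v)-h(a)&\le h(a)\,(e^{\eta v}-1)=h'(a)\,g(v),\\
 h(-a)-h(-a-v)&\le h'(-a)\,v\le h'(-a)\,g(v),\\
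 \eta-\eta(a+v)&\le V\,v\le V\,g(v).
\end{align*}
Since $U'(v)=I'(a+v)-I'(a)+\lambda v-\eta(a+v)$, it follows that
\begin{equation}\label{eq:U}
 U'(v)\le(A+\lambda+V)\,g(v)-\eta\qquad\text{for all }v\in\mathbb R.
\end{equation}
The right-hand side is the derivative of
\[
 U_0(v)=M\,e^{\eta v}-(M+1)\,\eta\,v,\qquad M=\frac{A+\lambda+V}{\eta^2}.
\]
Let $Y_0$ have a density proportional to $e^{-U_0}$. By \eqref{eq:U}, the ratio
of the densities of $Y$ and $Y_0$ is nondecreasing, so $\E[Y]\ge\E[Y_0]$. The
variable $Me^{\eta Y_0}$ is Gamma distributed with shape $M+1$ and scale $1$.
Therefore $\eta\,\E[Y_0]=\psi(M+1)-\log M$, where $\psi=(\log\Gamma)'$.
Concavity of $\psi$ gives
$\psi(M+1)\ge\int_{M+1/2}^{M+3/2}\psi(x)\,dx=\log(M+\frac12)$. By convexity of
$1/x$ we conclude that
\[
 \E[Y]\ge\frac1\eta\int_M^{M+1/2}\frac{dx}{x}
 \ge\frac{1}{2\,\eta\,(M+\frac14)}
 =\frac{\eta}{2\,(A+\lambda+\varepsilon)}.
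\]
Inserting this in \eqref{eq:Jmean} proves \eqref{eq:J}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Replacing $(\mu,k)$ by $(-\mu,n-k)$ turns the distribution of $D_n$ into that
of $n-D_n$ and changes the sign of $z(k)$. This exchanges the two inequalities
in \eqref{eq:main}. So it suffices to prove $\Phi(z(k))<\Prob[D_n\le k]$. For
$k=n$ there is nothing to show.

\emph{The case $k=0$.} Let $x_0$ be the minimizer in \eqref{eq:z}. Then
$z(0)\le-|x_0|\le x_0$. The function $I_0(y)=-n\log\Phi(-y)$ increases, and so
does $e^{x^2/2}\Phi(x)=1/(\sqrt{2\pi}\,h(-x))$. Restricting the expectation to
the event $\{-X\le x_0\}$, we find
\begin{align*}
 \Prob[D_n=0]=\E\bigl[e^{-I_0(\mu-\sigma X)}\bigr]
 &>e^{-I_0(\mu+\sigma x_0)}\,\Phi(x_0)\\
 &=e^{-z(0)^2/2}\,e^{x_0^2/2}\,\Phi(x_0)\;\ge\;\Phi(z(0)).
\end{align*}

\emph{The case $1\le k\le n-1$.} Keep $n$, $k$ and $\sigma$ fixed and let $\mu$
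range over $\mathbb R$. Put $r(\mu)=-z(k)$ and
\[
 G(\mu)=\Prob[D_n\ge k+1]=\Prob[\xi_{(k+1)}+\sigma X\le\mu],
\]
where $\xi_{(k+1)}$ is the $(k+1)$-th smallest of the $\xi_i$
\citep[for this representation cf.][]{Grigutis23}. We have to show $G<\Phi(r)$.
The density of $\xi_{(k+1)}$ is proportional to
$\Phi(y)^k\,\Phi(-y)^{n-k-1}\phi(y)$, so it equals $C\,e^{-I(y)}h(y)$ for a
constant $C>0$.

We shall see that $r$ is smooth with $r'>0$, and that
\[
 w(\mu)=\frac{G'(\mu)}{\phi(r(\mu))\,r'(\mu)}
\]
is strictly increasing. This suffices. Indeed, $I(y)\to\infty$ as
$|y|\to\infty$, so $r(\mu)\to\pm\infty$ and $G-\Phi(r)\to0$ as
$\mu\to\pm\infty$. The derivative of $G-\Phi(r)$ has the sign of $w-1$. Hence
$G-\Phi(r)$ first decreases strictly and then increases strictly, and it is
negative everywhere.

If $\sigma=0$, then $r=I'/\sqrt B$ and $r'=\sqrt B$. So $w$ is a constant
multiple of $h/\sqrt B$, which increases strictly by Lemma~\ref{lem:B}.

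Now let $\sigma>0$ and $\lambda=\sigma^{-2}$. Then $r(\mu)^2/2$ is the minimum
of $I(y)+\lambda(y-\mu)^2/2$ over $y$. The minimizer $a$ is determined by
\[
 \mu=a+I'(a)/\lambda.
\]
This relation is an increasing diffeomorphism of $\mathbb R$ with fixed point
$y_0$. In particular $r$, $\mu-y_0$ and $I'(a)$ have the same sign. From
$r^2=2I(a)+I'(a)^2/\lambda$ we obtain $r\,r'(\mu)=I'(a)$ and
\begin{equation}\label{eq:r}
 r(\mu)=I'(a)\,\Bigl(\frac1{B(a)}+\frac1\lambda\Bigr)^{1/2},\qquad
 r'(\mu)=\Bigl(\frac1{B(a)}+\frac1\lambda\Bigr)^{-1/2}.
\end{equation}
Moreover, $I(y)+\lambda(y-\mu)^2/2=r(\mu)^2/2+W(y,a)$. The convolution formula
therefore gives
\[
 G'(\mu)=C\sqrt{\frac{\lambda}{2\pi}}
  \int_{-\infty}^\infty e^{-I(y)-\lambda(y-\mu)^2/2}\,h(y)\,dy
  =C\sqrt\lambda\;\phi(r(\mu))\,J(a).
\]
Together with \eqref{eq:r} this shows $w=C\,J(a)\sqrt{1+\lambda/B(a)}$, and so
\begin{equation}\label{eq:logw}
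 \frac{d}{da}\log w=\frac{J'}{J}-\frac{\lambda}{2\,(\lambda+B)}\,\frac{B'}{B}.
\end{equation}
Considering the cases $B\ge\varepsilon$ and $B<\varepsilon$ separately, one
sees that
\[
 \frac{\min\{1,B/\varepsilon\}}{\lambda+B}\le\frac1{\lambda+\varepsilon}.
\]
By Lemma~\ref{lem:B}, the term subtracted in \eqref{eq:logw} is thus at most
$\eta\lambda/(2(\lambda+\varepsilon))$. By Lemma~\ref{lem:mean}, $J'/J$ is
strictly larger than this number. Hence $w$ increases strictly.
\end{proof}

Theorem~\ref{thm:main} also holds in the logit-normal model. There the $\xi_i$
have the distribution function $F(y)=1/(1+e^{-y})$, the parameters
$\mu\in\mathbb R$ and $\sigma\ge0$ are arbitrary, and $F$ replaces $\Phi$ in
\eqref{eq:I} and \eqref{eq:z}. The cases $k=0$ and $k=n$ are unchanged. For the
other $k$, the hazard rate is now $h=F$, and
\[
 \eta=h'/h=1-F,\qquad V=-\eta'=F\eta,\qquad I'=nF-k,\qquad A=nF\eta.
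\]
Only four steps need to be checked again.
\begin{itemize}
\item \eqref{eq:L} holds because $L[I']=n\eta'F-k(\eta^2-\eta')<0$.
\item \eqref{eq:key} holds because $n\ge2$, so that
 $A-\eta I'/2=\eta(nF+k)/2\ge F\eta+\eta/2\ge\varepsilon$.
\item \eqref{eq:right} holds because $A$ is unimodal, $A(y)\ge\varepsilon(y)$
 by \eqref{eq:key}, and $A(y_0)=k(n-k)/n\ge1/2$, whereas
 $\varepsilon=\eta-3\eta^2/4\le1/3$.
\item \eqref{eq:U} holds because
 $U'(v)=(n+1)(F(a+v)-F(a))+\lambda v-\eta(a)$ and $F$ is log-concave.
\end{itemize}

\section{Bounding the granularity adjustment}
\label{sec:gran}

We return to the Vasicek model and assume $\rho>0$ and $\alpha>1/2$. Put
\begin{equation}\label{eq:Delta}
 \zeta=\Phi^{-1}(\alpha),\qquad y_\alpha=\mu+\sigma\zeta,\qquad
 u=\Phi(y_\alpha),\qquad\Delta=\frac{\zeta}{\sigma}\,s(y_\alpha).
\end{equation}
Here $u$ is the $\alpha$-quantile of the default rate in the infinite
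portfolio, and $\Delta$ does not depend on $n$. In this notation, the
granularity adjustment approximation to $q(\alpha,D_n)$ in \citet{Tasche03} is
\begin{equation}\label{eq:GA}
 q_{\mathrm{GA}}=n\,u+\frac\Delta2+b,\qquad
 b=u-\frac12-\frac{y_\alpha\,s(y_\alpha)}2.
\end{equation}
We have $|b|<1/2$. Indeed, $b$ is odd in $y_\alpha$, and for $y_\alpha\ge0$
both $u-1/2$ and $y_\alpha s(y_\alpha)/2=u\,y_\alpha/(2h(y_\alpha))$ lie in
$[0,1/2)$.

The derivation of \eqref{eq:GA} differentiates quantiles of a discrete
variable, a difficulty that \citet{Tasche03} points out. The following bound
avoids it and holds for every portfolio size.

\begin{corollary}\label{cor:gran}
For all $n\ge1$ we have $n\,u\le\kappa_\alpha\le n\,u+\Delta$, and hence
\begin{equation}\label{eq:closed}
 \lfloor n\,u\rfloor\le q(\alpha,D_n)\le\lceil n\,u+\Delta\rceil,\qquad
 |q(\alpha,D_n)-q_{\mathrm{GA}}|<\frac{\Delta+3}{2}.
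\end{equation}
For each fixed $\rho>0$, there are no constants $\beta<1$ and $C_0$ such that
$q(\alpha,D_n)\le n\,u+\beta\Delta+C_0$ for all $n$, $p$ and $\alpha>1/2$.
\end{corollary}

\begin{proof}
Inserting $x=\zeta$ in \eqref{eq:z} shows $z(nu)\le\zeta$, so
$\kappa_\alpha\ge nu$. Next, $K(\zeta)=nu+\Delta$. If this number is at most
$n$, then \eqref{eq:zK} gives $z(nu+\Delta)\ge\zeta$, so
$\kappa_\alpha\le nu+\Delta$. Otherwise this bound is trivial. Now
\eqref{eq:closed} follows from \eqref{eq:quantile} and $|b|<1/2$.

For the last assertion fix $\gamma>0$ and let $y\to-\infty$. Choose $\alpha$,
$p$ and $n$ such that $\zeta=\gamma\sigma|y|$, $y_\alpha=y$ and
$n=\lceil1/\Phi(y)\rceil$. Since $\Phi(y)\sim\phi(y)/|y|$, we have $nu\to1$ and
$\Delta\to\gamma$. For fixed $0<\kappa<\gamma$ and $v>0$, insert
$x=\zeta-v/(\sigma|y|)$ in \eqref{eq:z}. Then $x^2-\zeta^2\to-2\gamma v$ and
$n\Phi(\mu+\sigma x)\to e^{-v}$. Therefore
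\[
 \limsup\,\bigl(z(\kappa)^2-\zeta^2\bigr)
 \le2\,(\kappa-\gamma)\,v+2\,\bigl(\kappa\log\kappa-\kappa+e^{-v}\bigr),
\]
which is negative for large $v$. Thus $\liminf\kappa_\alpha\ge\gamma$, and by
\eqref{eq:quantile},
\[
 \liminf\,\bigl(q(\alpha,D_n)-nu-\beta\Delta\bigr)\ge(1-\beta)\,\gamma-2.
\]
As $\gamma$ is arbitrary, the assertion follows.
\end{proof}

So $\lceil nu+\Delta\rceil+1$ is a critical value in closed form that always
keeps the level. The case $\beta=1/2$ shows that $q_{\mathrm{GA}}$ can be too
small by any number of defaults, although our example for this uses confidence
levels close to one. It can also be too large by any number, because
$\Delta\to\infty$ as $\rho\to0$ with $n$, $p$ and $\alpha$ fixed. Thus the
granularity adjustment admits no uniform bound like that of
Corollary~\ref{cor:quantile}.

In the regime for which the granularity adjustment was designed, the two
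approaches nearly agree. For fixed $p$, $\rho$ and $\alpha$,
\begin{equation}\label{eq:limit}
 \lim_{n\to\infty}(\kappa_\alpha-n\,u)=\Delta/2,
\end{equation}
so that eventually $|\kappa_\alpha-q_{\mathrm{GA}}|<1/2$. To see this, take $n$
so large that $nu+\Delta<n$. Then \eqref{eq:kappa} holds, and the minimizer
$x_n$ belonging to $\kappa_\alpha$ lies in $(0,\zeta]$. Put
$u_n=\Phi(\mu+\sigma x_n)$ and $\delta_n=\kappa_\alpha-nu_n$. By \eqref{eq:K},
$\delta_n$ is bounded, and by Corollary~\ref{cor:gran},
$0\le n(u-u_n)\le\delta_n$. Hence $x_n\to\zeta$ and $\delta_n\to\Delta$.
Taylor expansion of \eqref{eq:I} in $\kappa$ gives
\[
 \zeta^2-x_n^2=2\,I_{\kappa_\alpha}(\mu+\sigma x_n)
 \sim\frac{\Delta^2}{n\,u\,(1-u)}.
\]
It follows that
$n(u-u_n)\to\sigma\phi(y_\alpha)\Delta^2/(2\zeta u(1-u))=\Delta/2$. Since
$\kappa_\alpha-nu=\delta_n-n(u-u_n)$, this proves \eqref{eq:limit}.

\section{A numerical example}
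\label{sec:num}

The two methods of \citet[Table~2]{Tasche03} disagree most for $n=1000$,
$p=0.01$, $\rho=0.2$ and $\alpha=99.9\%$. He reports the critical value $148$
from the granularity adjustment and $118$ from moment matching. Here
$\mu\approx-2.60094$, $\sigma=1/2$ and $\Phi^{-1}(\alpha)\approx3.0902$.
Table~\ref{tb:1} shows two points of the curve \eqref{eq:K}, \eqref{eq:zK},
evaluated by hand.

\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|c||c|c|}\hline
 $y=\mu+\sigma x$ & $x$ & $\Phi(y)$ & $s(y)$ & $K(x)$ & $z(K(x))$\\ \hline
 $-1.0635$ & $3.0749$ & $0.14378$ & $0.5432$ & $147.12$ & $3.0895$\\ \hline
 $-1.0600$ & $3.0819$ & $0.14457$ & $0.5437$ & $147.92$ & $3.0965$\\ \hline
\end{tabular}
\caption{The signed root for $n=1000$, $p=0.01$ and $\rho=0.2$.}
\label{tb:1}
\end{center}
\end{table}

The two values of $z$ enclose $\Phi^{-1}(\alpha)$, so $147<\kappa_\alpha<148$.
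By Corollary~\ref{cor:quantile} the exact critical value is $148$ or $149$, and
\eqref{eq:crit} selects $149$. The granularity adjustment is therefore correct
up to one default in this case, while moment matching is at least $30$ defaults
too low.

We can also bound the effect of that error. Inserting
$x=(\Phi^{-1}(0.118)-\mu)/\sigma$ in \eqref{eq:z} gives $z(118)<2.84$. By
\eqref{eq:pvalue}, $\Prob[D_n\ge118]>\Phi(-2.84)>0.22\%$. With the moment
matching value, a correct forecast would receive a red light more than twice as
often as intended.

\end{document}
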